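\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{remark}{\textbf{Remark}}
\newtheorem{assumption}{\textbf{Assumption}}
\def\RR{\mathbb R}
\def\CR{\mathcal C}
\def\KR{\mathcal K}
\def\HH{\mathfrak H}
\def\CL{\mathrm{Cl}}
\def\diag{\mathrm{Diag}}

\title{State and parameter estimation with a nonlinear Luenberger observer: a root counting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear Luenberger observer of Afri, Andrieu, Bako and Dufour for an unknown linear SISO (single-input single-output) system of order $n$ is revisited. A short proof of their injectivity theorem is given first. The convergence of their identification algorithm is then proved independently, by counting the roots of one polynomial. For an input made of $n$ sinusoids, the announced dimension $4n-1$ is confirmed unless all the poles of the plant are simple and imaginary. In that case the published statement is shown to be false. One more filter, or a direct use of the measured output, removes the exception and allows arbitrary distinct negative observer eigenvalues.
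\end{abstract}

\section{Introduction}

In this paper, an elementary proof is given for the convergence of the state and parameter estimator of Afri, Andrieu, Bako and Dufour \cite{AABD}.

Estimators of this kind are called \emph{adaptive observers} (see \cite{Kreisselmeier}, the book \cite{IoannouSun} and, for a recent account, \cite{GhadiehBroucke}). Their analysis usually rests on the positivity of a time average. This positivity is classically obtained by combining the coprimeness of the plant polynomials with a count of the input frequencies \cite{BoydSastry,IoannouSun}.

The estimator of \cite{AABD} comes instead from the nonlinear Luenberger methodology \cite{KazantzisKravaris,AndrieuPraly}, which had been made explicit for one unknown sinusoid in \cite{PMI}. The input and the output each drive $r$ first order filters, and a linear system with a matrix $P$ built on the filter states is solved at each instant. The main result, \cite[Theorem 3]{AABD}, asserts convergence for $r=4n-1$ and fast enough filters. Its proof has five stages. The map giving the output derivatives is shown to be injective by means of Hankel and Sylvester matrices. It is shown to be an immersion. A lemma of \cite{Andrieu} makes this uniform. A high-gain expansion \cite[Theorem 2]{AABD} transfers the property to the Luenberger mapping $T$. Finally, an implicit equation is differentiated to obtain the rank of $P$. The high-gain stage has since been extended to nonlinear systems \cite{BernardAndrieu}, but we know of no other proof of the whole result.

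Here these five stages are replaced by one observation: a vector in the kernel of $P$ produces a polynomial which vanishes at all the filter eigenvalues. The count also reveals that \emph{\cite[Theorem 3]{AABD} is not true as printed}, so that a correction is unavoidable. For an input made of $n$ sinusoids, we obtain the following.
\begin{itemize}
\item The printed conclusion holds, with the same observer and $r=4n-1$, for every plant whose poles are not all simple and imaginary. It fails for an integrator.
\item It holds without exception for $r=4n$, and also for $r=4n-1$ if the equation $y=Cx$ is appended to the linear system. In both cases the filters need not be fast.
\end{itemize}

The observer and the regression on which it is based are those of \cite{AABD}. The counting principle is that of \cite{BoydSastry,IoannouSun} and of uniqueness in rational interpolation \cite{AntoulasAnderson}, and reading a steady state as a value of a transfer function is familiar from \cite{Astolfi}. Compared to the classical excitation argument, the interpolation nodes are here the filter eigenvalues rather than the input frequencies. This gives a rank condition at each instant rather than on average.

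The paper has two independent parts. Section \ref{Sec_Gen} treats general parameterizations and proves \cite[Theorem 2]{AABD} in full. The expansion in inverse powers of the eigenvalues comes from \cite{AndrieuPraly,AABD,BernardAndrieu}, and the simplification is that its remainder is $T$ itself, evaluated at another point. Section \ref{Sec_Id} contains the main theorem, its proof and the counterexamples. The only result quoted from systems theory is that a SISO triple $(A,B,C)$ is controllable and observable if and only if $\det(sI-A)$ and $C\,\mathrm{adj}(sI-A)B$ are coprime \cite[Section 2.4]{Kailath}.

{\small
\noindent\textbf{Notations:}
\begin{itemize}
\item A vector $\xi$ in $\RR^n$ is identified with the polynomial $\xi[s]=\xi_1s^{n-1}+\dots+\xi_n$. Products of such vectors are products of polynomials.
\item $\bar u^{(j)}=(u,\dot u,\dots,u^{(j)})$, and $L=(1,\dots,1)^\top\in\RR^r$.
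\item $|\cdot|$ is the $2$-norm and $\CL$ denotes closure.
\end{itemize}}

\section{The Luenberger observer for a general parameterization}
\label{Sec_Gen}

\subsection{Problem statement}

The goal is to estimate the state $x\in\RR^n$ and the constant parameter $\theta\in\Theta$ of the SISO system
\begin{equation}\label{eq_Sys}
\dot x=A(\theta)x+B(\theta)u\ ,\quad y=C(\theta)x\ ,
\end{equation}
where $A$, $B$, $C$ are known $C^1$ functions. Given distinct negative numbers $\lambda_1,\dots,\lambda_r$ and $\Lambda=\diag\{\lambda_i\}$, the dynamics of the observer are
\begin{equation}\label{eq_Filters}
\dot z=\Lambda z+Ly\ ,\quad \dot w=\Lambda w+Lu\ .
\end{equation}
When no $\lambda_i$ is an eigenvalue of $A(\theta)$, the mapping $T=(T_1,\dots,T_r)$ of \cite{AABD} is
$$
T_i(x,\theta,w_i)=C(\theta)(A(\theta)-\lambda_iI)^{-1}\big(x-B(\theta)w_i\big)\ .
$$
Since $Ax+Bu-B(\lambda_iw_i+u)=(A-\lambda_iI)x+\lambda_i(x-Bw_i)$, it satisfies
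\begin{equation}\label{eq_Shift}
T_i(Ax+Bu,\theta,\lambda_iw_i+u)=\lambda_iT_i(x,\theta,w_i)+Cx\ .
\end{equation}
As $T_i$ is linear in $(x,w_i)$, the left-hand side is its time derivative. Hence $z-T(x,\theta,w)$ tends to zero.

\subsection{Injectivity of $T$}

Given numbers $h_0,h_1,\dots$, which stand for the derivatives of the input, let
$$
X_0=x\ ,\quad X_{j+1}=A(\theta)X_j+B(\theta)h_j\ .
$$
The output and its first $r-1$ derivatives then form the vector
$$
\HH_r(x,\theta,h)=\big(C(\theta)X_0,\dots,C(\theta)X_{r-1}\big)\ ,
$$
where $h=(h_0,\dots,h_{r-2})$. The observability hypothesis of \cite{AABD} reads as follows.

\begin{assumption}\label{Ass_Obs}
There are bounded open sets $\CR_x$ and $\CR_\theta$ with $\CL(\CR_\theta)\subset\Theta$, a bounded set $U_r\subset\RR^{r-1}$ and $L_\HH>0$ such that
$$
|\HH_r(x,\theta,h)-\HH_r(x^*,\theta^*,h)|\geq L_\HH|(x-x^*,\theta-\theta^*)|
$$
whenever $h\in U_r$ and both points lie in $\CL(\CR_x\times\CR_\theta)$.
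\end{assumption}

\begin{theorem}[Theorem 2 of \cite{AABD}]\label{Theo_Inj}
Under Assumption \ref{Ass_Obs}, let $u$ be $C^{r-1}$ with $|\bar u^{(r-1)}(t)|\leq\mathfrak u$ for $t\geq0$. Fix distinct negative numbers $\tilde\lambda_1,\dots,\tilde\lambda_r$, a time $\tau>0$ and the initial condition $w(0)$. Then there are $k^*>0$ and $\bar L_T>0$ such that, if $\lambda_i=k\tilde\lambda_i$ with $k>k^*$,
$$
|T(x,\theta,w(t))-T(x^*,\theta^*,w(t))|\geq\frac{\bar L_T}{k^r}|(x-x^*,\theta-\theta^*)|
$$
for any two points of $\CR_x\times\CR_\theta$ and any $t\geq\tau$ with $\bar u^{(r-2)}(t)\in U_r$.
\end{theorem}

The proof consists in applying (\ref{eq_Shift}) $r$ times. It can be found in Appendix \ref{App_Inj}.

\section{Application to identification}
\label{Sec_Id}

\subsection{The realization in polynomial form}

From now on $\theta=(\theta_a,\theta_b)\in\RR^{2n}$ and (\ref{eq_Sys}) is in observer canonical form:
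\begin{equation}\label{eq_Canon}
\dot x_j=x_{j+1}-\theta_{aj}y+\theta_{bj}u\ ,\quad y=x_1\ ,
\end{equation}
for $j=1,\dots,n$, with $x_{n+1}=0$. The sign of $\theta_a$ is the one used in the regression and in the example of \cite{AABD}. Let
$$
a(s)=s^n+\theta_a[s]\ ,\quad b(s)=\theta_b[s]\ .
$$
The realization is observable, with characteristic polynomial $a$ and transfer function $b/a$. It is therefore controllable exactly when $a$ and $b$ are coprime. We call the plant \emph{undamped} if $a$ has $n$ distinct roots on the imaginary axis.

Multiplying (\ref{eq_Canon}) by $s^{n-j}$ and summing over $j$ gives
\begin{equation}\label{eq_xdot}
\tfrac{d}{dt}x[s]=s\,x[s]-a(s)y+b(s)u\ .
\end{equation}
With (\ref{eq_Filters}), it follows that the residuals
\begin{equation}\label{eq_eta}
\eta_i=x[\lambda_i]+a(\lambda_i)z_i-b(\lambda_i)w_i
\end{equation}
satisfy $\dot\eta=\Lambda\eta$.

\subsection{Input generation}

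The input is generated by
\begin{equation}\label{eq_Exo}
\dot v=Jv\ ,\quad u=Kv\ ,\quad v(0)=v_0\in\RR^m\ ,\quad m\geq2n\ ,
\end{equation}
with $J$ skew-symmetric, $(J,K)$ observable and $(J,v_0)$ controllable. These are the conditions met in \cite[Lemma 1]{AABD}. A sum of $n$ sinusoids with distinct positive frequencies corresponds to $m=2n$. Let
$$
d(s)=\det(sI-J)\ ,\quad \nu(s)=d(s)K(sI-J)^{-1}v\ .
$$
Then $\deg\nu<m=\deg d$, $d(\lambda_i)\neq0$, and
\begin{equation}\label{eq_nudot}
\tfrac{d}{dt}\nu(s)=s\,\nu(s)-d(s)u\ .
\end{equation}
Since $e^{Jt}$ is a rotation commuting with $J$, both $|v|$ and $\det[v,Jv,\dots,J^{m-1}v]$ are constant in time. Let $\CR_v$ be the compact set on which they take their initial values. For every $v$ in $\CR_v$ the pair $(J,v)$ is controllable, so that $\nu$ and $d$ are coprime.

\subsection{The explicit mapping $T^*$ and its convergence}

The $r\times3n$ matrix $P=P(z,w)$ of \cite{AABD} acts on $(\xi,\alpha,\beta)\in\RR^{3n}$ by
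$$
\big(P\cdot(\xi,\alpha,\beta)\big)_i=-\lambda_i^{-n}\big(\xi[\lambda_i]+z_i\,\alpha[\lambda_i]-w_i\,\beta[\lambda_i]\big)\ .
$$
Thus (\ref{eq_eta}) can be written
\begin{equation}\label{eq_Regr}
z=P\cdot(x,\theta)+\Lambda^{-n}\eta\ .
\end{equation}
Given a threshold $p_{\min}>0$, the estimate $(\hat x,\hat\theta)$ of \cite{AABD} is
\begin{equation}\label{eq_Tstar}
T^*(z,w)=\begin{cases}(P^\top P)^{-1}P^\top z&\text{if }P^\top P\geq p_{\min}I\ ,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We also consider the variant $T^*_y$ which uses the equation $y=x_1$. It is given by (\ref{eq_Tstar}) after appending the row $(1,0,\dots,0)$ to $P$ and the entry $y$ to $z$. It needs no additional state, and (\ref{eq_Regr}) holds for it with a zero residual in the new row.

\begin{lemma}[Kernel of $P$]\label{Lem_Ker}
Let $a$ and $b$ be coprime and let $(x,z,w)$ be such that $\eta=0$. If $(\xi,\alpha,\beta)$ is a nonzero vector in the kernel of $P(z,w)$, then the polynomials
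$$
f=a\xi-\alpha x\ ,\quad g=\alpha b-a\beta
$$
are not both zero, have degree less than $2n$, and satisfy
\begin{equation}\label{eq_Interp}
f(\lambda_i)+g(\lambda_i)w_i=0\ ,\quad i=1,\dots,r\ .
\end{equation}
The coefficient of $s^{2n-1}$ in $f$ is $\xi_1$.
\end{lemma}

\begin{IEEEproof}
To get (\ref{eq_Interp}), multiply the $i$-th kernel equation by $a(\lambda_i)$ and substitute $a(\lambda_i)z_i=b(\lambda_i)w_i-x[\lambda_i]$. If $g=0$, then $a$ divides $\alpha$ by coprimeness, so $\alpha=0$ and $\beta=0$. If moreover $f=0$, then $\xi=0$. The assertions on the degrees and on the coefficient are immediate.
\end{IEEEproof}

The main result can now be stated.

\begin{theorem}\label{Theo_Main}
Consider (\ref{eq_Canon}) with the input (\ref{eq_Exo}). Let $\CR_x$ and $\CR_\theta$ be bounded sets such that the plant is controllable for all $\theta$ in $\CL(\CR_\theta)$. Let $\lambda_1,\dots,\lambda_r$ be distinct and negative, and consider one of the following cases.
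\begin{itemize}
\item[(a)] $r\geq m+2n$ and the estimate is $T^*$.
\item[(b)] $r=m+2n-1$ and the estimate is $T_y^*$.
\item[(c)] $r=m+2n-1$, the estimate is $T^*$, and no $\lambda_i$ is an eigenvalue of $A(\theta)$ for $\theta$ in $\CL(\CR_\theta)$.
\end{itemize}
Then there is $p^*>0$ with the following property. Take any $p_{\min}$ in $(0,p^*)$, any $(z(0),w(0))$ and any solution $(x(t),\theta)$ staying in $\CR_x\times\CR_\theta$, whose plant is, in case (c), not undamped. Then, for all $t$ large enough,
\begin{equation}\label{eq_Bound}
|(\hat x(t)-x(t),\hat\theta(t)-\theta)|\leq\frac{|e^{\Lambda t}\Lambda^{-n}\eta(0)|}{\sqrt{p_{\min}}}\ .
\end{equation}
In particular, both errors tend to zero exponentially.
\end{theorem}

\begin{IEEEproof}
Steps 1 to 3 prove (a) and (b). Step 4 supplies the missing root in case (c).

\noindent\textbf{Step 1: Limit points.}
Let $Y=\sup_{\CR_x}|x_1|$. Let $\KR$ be the compact set of points $(x,\theta,v,z,w)$ with $(x,\theta)\in\CL(\CR_x\times\CR_\theta)$, $v\in\CR_v$ and, for all $i$,
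$$
|z_i|\leq Y/|\lambda_i|\ ,\quad \eta_i=0\ ,\quad d(\lambda_i)w_i+\nu(\lambda_i)=0\ .
$$
Along a solution, $\limsup|z_i|\leq Y/|\lambda_i|$. Moreover $\eta_i$ and, by (\ref{eq_nudot}), $d(\lambda_i)w_i+\nu(\lambda_i)$ are multiples of $e^{\lambda_it}$. Hence the solution is bounded and its limit points lie in $\KR$.

\noindent\textbf{Step 2: Counting roots.}
Suppose that $P$, with its appended row in case (b), has a nonzero kernel vector at a point of $\KR$. With $f$ and $g$ given by Lemma \ref{Lem_Ker}, the polynomial
$$
F=fd-g\nu
$$
vanishes at $\lambda_1,\dots,\lambda_r$. Its degree is at most $m+2n-1$. In case (b) it is at most $m+2n-2$, because $\xi_1=0$. In both cases $F=0$. Then $d$ divides $g$ by coprimeness, and $\deg g<2n\leq\deg d$ forces $g=0$. Hence $f=0$ too, which contradicts Lemma \ref{Lem_Ker}.

\noindent\textbf{Step 3: Conclusion.}
By compactness, $P^\top P\geq p^*I$ on $\KR$ for some $p^*>0$, which does not depend on the solution. By Step 1, $P^\top P\geq p_{\min}I$ along the solution for all large $t$. By (\ref{eq_Regr}), the estimation error is then the image of the residual under $(P^\top P)^{-1}P^\top$, a matrix of norm at most $p_{\min}^{-1/2}$. This gives (\ref{eq_Bound}).

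\noindent\textbf{Step 4: Case (c).}
Let $N=xd+b\nu$, so that
$$
F=a(\xi d+\beta\nu)-\alpha N\ .
$$
Let $\KR'$ be the part of $\KR$ where $a$ and $N$ have a common complex root. It is compact, since the roots of $a$ are bounded on $\KR$. A common root is a root of $F$ different from the $\lambda_i$. On $\KR'$, $F$ has therefore $m+2n$ roots and Step 2 applies.

To conclude by Step 3, it remains to check that the limit points lie in $\KR'$. By (\ref{eq_xdot}) and (\ref{eq_nudot}),
$$
\tfrac{d}{dt}N(s)=sN(s)-a(s)d(s)y\ .
$$
At a root $\mu$ of $a$, this gives $N(\mu)=c\,e^{\mu t}$ for a constant $c$. If $\mu$ is not on the imaginary axis, then $N(\mu)\to0$ because $N$ is bounded. If $\mu$ is a multiple root on that axis, differentiation in $s$ gives $N'(\mu)=(c'+ct)e^{\mu t}$, and boundedness forces $c=0$. A plant which is not undamped has a root of one of these two kinds, and $N(\mu)=0$ at every limit point.
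\end{IEEEproof}

\begin{remark}
The dimension $m$ is left implicit in \cite[Theorem 3]{AABD}. The proof there inverts a $2n\times2n$ Hankel matrix of input derivatives, which \cite[Lemma 1]{AABD} provides for $m=2n$. For this value, case (c) with $\lambda_i=k\tilde\lambda_i$ is the printed statement, with $r=4n-1$ and the explicit bound
$$
k>k^*=\max_{\theta\in\CL(\CR_\theta)}|A(\theta)|\Big/\min_i|\tilde\lambda_i|\ ,
$$
for every plant which is not undamped. Cases (a) and (b) cover all the plants, for all $k>0$, with $r=4n$ and $r=4n-1$ respectively.
\end{remark}

The last two dimensions also suffice for the general differentially exciting inputs of \cite{AABD}, whatever their number of frequencies, provided the filters are fast.

\begin{proposition}[Differentially exciting inputs]\label{Prop_Diff}
In Theorem \ref{Theo_Main}, replace (\ref{eq_Exo}) by a $C^{4n-1}$ input with $|u^{(4n-1)}|\leq\mathfrak u$. Assume that $\bar u^{(4n-2)}$ stays in a compact set $U$ such that the matrix $(h_{j+l})_{0\leq j,l<2n}$ is invertible for all $h$ in $U$. Let $\lambda_i=k\tilde\lambda_i$, with the $\tilde\lambda_i$ distinct and negative. Then, for all $k$ large enough, the conclusion holds for $T^*$ with $r=4n$ and for $T_y^*$ with $r=4n-1$, undamped plants included.
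\end{proposition}

The proof is in Appendix \ref{App_Diff}.

\subsection{Illustration: the limits of the dimension $4n-1$}

The proof of \cite[Proposition 4]{AABD} uses the $4n$ quantities $y,\dots,y^{(4n-1)}$, whereas $\HH_{4n-1}$ contains only $4n-1$ of them. The next result shows that this affects the statement of \cite[Theorem 3]{AABD}. With $T^*$ and $r=4n-1$, one can in general allow neither undamped plants nor $m>2n$.

\begin{proposition}\label{Prop_Counter}
Let $n=1$, $r=3$ and $\lambda_i=k\tilde\lambda_i$, with the $\tilde\lambda_i$ distinct and negative. In each situation below there is a bounded solution for which $T^*$ fails to converge to $(x,\theta)$, for all large $k$, all $p_{\min}>0$ and all $(z(0),w(0))$:
\begin{enumerate}
\item the integrator $\dot x=u$ with $u=\sin t$;
\item a suitable stable and controllable plant, with an input made of three sinusoids which satisfies the hypotheses of Proposition \ref{Prop_Diff}.
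\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Take $\theta=(\delta,1)$ and
$$
x=y=\cos\delta t+\cos2\delta t-\cos t\ ,\quad u=\dot y+\delta y\ .
$$
The first situation is $\delta=0$. For the second, let $1/\delta$ be a large integer, and note that $u\ddot u-\dot u^2=-1+O(\delta)$ uniformly in $t$. In both, the signals are periodic, and one may take $\CR_x=(-4,4)$ and for $\CR_\theta$ the open disc of radius $1/2$ around $\theta$.

The function $W=y\dot u-\dot yu$ equals $2\cos t-1$ when $\delta=0$. Hence $W(0)>0>W(\pi)$ for $\delta$ zero or small. For the periodic solution of (\ref{eq_Filters}), two integrations by parts give, uniformly in $t$,
$$
z_i=-\frac{y}{\lambda_i}-\frac{\dot y}{\lambda_i^2}+O(k^{-3})\ ,\quad
w_i=-\frac{u}{\lambda_i}-\frac{\dot u}{\lambda_i^2}+O(k^{-3})\ .
$$
Consequently
$$
\det[L,z,w]=k^{-3}DW+O(k^{-4})\ ,
$$
where $D\neq0$ is the Vandermonde determinant of the $1/\tilde\lambda_i$. For large $k$, $\det[L,z,w]$ has opposite signs at $t=0$ and $t=\pi$. Every solution of (\ref{eq_Filters}) converges to the periodic one, so its determinant vanishes at arbitrarily large times. The rows of $P$ are $-\lambda_i^{-1}(1,z_i,-w_i)$. At those times $P$ is singular, $T^*=0$ and $|\hat\theta-\theta|\geq1$.
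\end{IEEEproof}

\section{Conclusions}

The convergence of the Luenberger identifier was derived from two coprimeness properties, one for the plant and one for the input generator, and from a count of roots. For a sum of $n$ sinusoids the count requires $4n$ conditions. The filters of \cite{AABD} provide $4n-1$ of them. The last one comes from the plant itself when it is not undamped, and it can always be taken from the measured output or from one more filter.

\appendices

\section{Proof of Theorem \ref{Theo_Inj}}
\label{App_Inj}

Fix $t\geq\tau$ and take $h_j=u^{(j)}(t)$. Since $w_i^{(j+1)}=\lambda_iw_i^{(j)}+u^{(j)}$, identity (\ref{eq_Shift}) reads
$$
T_i(X_j,\theta,w_i^{(j)})=\lambda_i^{-1}\big(T_i(X_{j+1},\theta,w_i^{(j+1)})-CX_j\big)\ .
$$
Applying it for $j=0,\dots,r-1$ gives the exact formula
\begin{equation}\label{eq_Exact}
T_i(x,\theta,w_i)=-\sum_{j=0}^{r-1}\frac{CX_j}{\lambda_i^{j+1}}-\frac{R_i}{\lambda_i^{r+1}}\ ,
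\end{equation}
where $R_i=C(I-A/\lambda_i)^{-1}(X_r-Bw_i^{(r)})$.

The function $w_i^{(r-1)}$ is a response of the $i$-th filter to $u^{(r-1)}$. Therefore
$$
|w_i^{(r)}(t)|\leq2\mathfrak u+|\lambda_i|e^{\lambda_i\tau}|w_i^{(r-1)}(0)|\ .
$$
This is bounded uniformly in $k\geq1$, because $w_i^{(r-1)}(0)$ is a polynomial in $k$. Now $R_i$ is a fixed $C^1$ function of $(x,\theta,\bar u^{(r-1)},w_i^{(r)},1/\lambda_i)$. For large $k$ these arguments lie in a fixed compact set on which $|A/\lambda_i|\leq1/2$. Hence $R_i$ is Lipschitz in $(x,\theta)$ on $\CL(\CR_x\times\CR_\theta)$, uniformly in $t\geq\tau$ and in large $k$.

The sums in (\ref{eq_Exact}) form the vector $\mathcal V\,\diag\{k^{-1},\dots,k^{-r}\}\HH_r$, where $\mathcal V=(\tilde\lambda_i^{-j})_{1\leq i,j\leq r}$ is invertible. By Assumption \ref{Ass_Obs}, when $\bar u^{(r-2)}(t)\in U_r$ the distance between the two values of $T$ is at least
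$$
\left(\frac{L_\HH}{|\mathcal V^{-1}|\,k^r}-\frac{c}{k^{r+1}}\right)|(x-x^*,\theta-\theta^*)|\ ,
$$
with $c$ independent of $k$, $t$ and the two points. The theorem follows with $\bar L_T=L_\HH/(2|\mathcal V^{-1}|)$.

\section{Proof of Proposition \ref{Prop_Diff}}
\label{App_Diff}

Let $\rho_i=w_i+\sum_{l=0}^{4n-2}h_l\lambda_i^{-l-1}$. Along a solution, with $h=\bar u^{(4n-2)}$, we have $\dot\rho_i=\lambda_i\rho_i+\lambda_i^{1-4n}u^{(4n-1)}$. Step 1 of the proof of Theorem \ref{Theo_Main} thus holds when the conditions on $(v,w)$ in $\KR$ are replaced by
$$
h\in U\ ,\quad|\rho_i|\leq\mathfrak u\,|\lambda_i|^{-4n}\ .
$$
Step 3 is unchanged, so only Step 2 has to be redone.

Let $f=\sum f_js^j$ and $g=\sum g_js^j$ come from a nonzero kernel vector through Lemma \ref{Lem_Ker}. Scale them so that their coefficients together form a unit vector. Define
$$
G(\epsilon)=\sum_j\gamma_j\epsilon^j=\sum_{j=0}^{2n-1}\epsilon^{2n-1-j}\Big(f_j-g_j\sum_{l=0}^{4n-2}h_l\epsilon^{l+1}\Big)\ .
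$$
The constants below depend only on $n$, $U$, $\mathfrak u$ and the $\tilde\lambda_i$. The $\gamma_j$ are bounded, and (\ref{eq_Interp}) gives
$$
G(1/\lambda_i)=-\lambda_i^{1-2n}g(\lambda_i)\rho_i=O(k^{-4n})\ .
$$
For $T^*_y$ we also have $G(0)=\xi_1=0$. In both cases,
$$
\sum_{j<4n}\gamma_jk^{-j}\sigma^j=O(k^{-4n})
$$
at $4n$ distinct points $\sigma$ which do not depend on $k$. Inverting their Vandermonde matrix gives $\gamma_j=O(1/k)$ for all $j<4n$. Since
$$
\gamma_{2n+l}=-\sum_{j=0}^{2n-1}h_{j+l}\,g_j\ ,\quad 0\leq l<2n\ ,
$$
and the inverse of this Hankel matrix is bounded on $U$, all the $g_j$ are $O(1/k)$. Then $f_j=\gamma_{2n-1-j}+O(1/k)=O(1/k)$. For large $k$, this contradicts the normalization.

\end{document}
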